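\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fcl}{F^{\mathrm{cl}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title{The KdV hierarchy for extended $r$-spin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the extended $r$-spin theory of Buryak and Rossi in all genera and for all $r$. It is governed by the KdV hierarchy, enlarged by flows of fractional order, with initial value $-(-y/r)^r$. This solves the problem of finding the integrable hierarchy of the theory, which was known only for $r=2$. For $r\ge3$, the hierarchy is not equivalent to the lattice Gelfand--Dickey hierarchy that had been proposed as the answer.
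\end{abstract}

\maketitle

\section{Introduction}

Jarvis, Kimura and Vaintrob observed that Witten's genus zero $r$-spin class still makes sense when one marked point has twist $-1$ \cite{JKV}. The resulting \emph{extended} $r$-spin invariants govern the intersection theory of $r$-spin disks \cite{BCT1,BCT2}. Buryak and Rossi defined the extended theory in every genus \cite{BR}. It consists of classes
\[
c_{g,n+1}(e^{a_0};e_{a_1},\dots,e_{a_n})\in H^*(\Mbar_{g,n+1}),\qquad 1\le a_i\le r,
\]
which form an F-cohomological field theory, with potentials
\[
F^{a}=\sum_{2g-1+n>0}\frac{\eps^{2g}}{n!}\sum_{a_i,k_i}\ \int_{\Mbar_{g,n+1}}c_{g,n+1}(e^{a};e_{a_1},\dots,e_{a_n})\prod_{i=1}^n\psi_i^{k_i}t^{a_i}_{k_i}.
\]
For $a<r$ the class is $\lambda_g$ times Witten's class. Thus $F^a=\partial\Fcl/\partial t^{r-a}_0$, where $\Fcl$ is the descendent potential of that product. The new invariants are the coefficients of $F^r$.

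For $r=2$, Buryak and Rossi proved an analogue of the Witten--Kontsevich theorem: the theory is governed by an extension of Frenkel's discrete KdV hierarchy \cite{Fre}. They left open the problem of finding such a theorem for $r\ge3$. Takasaki constructed an extension of the lattice Gelfand--Dickey hierarchy and proposed it as the answer \cite{Tak}. For general $r$, the genus zero part is known by work of Buryak, Clader and Tessler \cite{BCT1}. More recently, Borot, Ragni and Rossi proved a reconstruction theorem over the moduli of curves of compact type and applied it to the extended classes \cite{BRR}. The integrals above require the classes on all of $\Mbar_{g,n+1}$.

We solve the problem for every $r$. The answer becomes simple once the space variable is taken to be $t^r_0$, in place of the customary $t^1_0$. Put
\[
y=t^r_0,\qquad v=-y/r,\qquad \hbar=-r\eps^2,\qquad U=\partial F^r/\partial y,
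\]
and, for $1\le a\le r$ and $k\in\Z$,
\begin{equation}\label{eq:f}
f_{a,k}(u)=(-1)^k\frac{\Gamma(a/r)}{\Gamma(k+a/r)}\,(-u)^{k-1+a/r}.
\end{equation}
Then $f_{a,k}'=f_{a,k-1}$, and $f_{r,k}=u^k/k!$ for $k\ge 0$. The Gelfand--Dickey polynomials $U^k/k!+O(\hbar)$ of the operator $\frac\hbar2\partial_y^2+U$ interpolate to fractional exponents, giving series $P_{a,k}=f_{a,k}(U)+O(\hbar)$. Their coefficients are Laurent polynomials in $v$. We write $\Res$ for the coefficient of $v^{-1}$, and $(\,\cdot\,)_+$ for the projection onto polynomials in $v$ along the interpolating series of negative exponent. Precise definitions are in Section~\ref{sec:kdv}.

\begin{thm}\label{thm:A}
Let $r\ge2$.
\begin{enumerate}[\upshape(a)]
\item For $1\le b\le r$ and $l\ge0$ we have $\partial F^r/\partial t^b_l=(P_{b,l+1})_+$. The series $U$ is the unique solution of
\begin{equation}\label{eq:flows}
\frac{\partial U}{\partial t^b_l}=\partial_y\,(P_{b,l+1})_+
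\end{equation}
that equals $-v^r$ when all times other than $y$ vanish. The flows with $b=r$ form the KdV hierarchy.
\item For $1\le a\le r-1$ and $k\ge0$ we have $\partial\Fcl/\partial t^a_k=\Res P_{a,k+2}$.
\item If $t^a_k=0$ for all $k\ge1$, then $U=-W_{\mathbf t}(v)$. Here $W_{\mathbf t}$ is the universal unfolding of $v^r$ with flat coordinates $-t^1_0,\dots,-t^{r-1}_0$.
\end{enumerate}
\end{thm}

In particular, the KdV solution whose initial value is the general polynomial $-v^r+\cdots$ of degree $r$ is a generating function for intersection numbers, as the solution with linear initial value is by the Witten--Kontsevich theorem. A single Schr\"odinger operator serves for all $r$, and the lattice description of the case $r=2$ does not generalize in the proposed way.

\begin{thm}\label{thm:B}
Let $r\ge3$. No Miura transformation takes a linear combination of flows of the Dubrovin--Zhang or double ramification hierarchy of the extended $r$-spin theory to the first flow of the lattice Gelfand--Dickey hierarchy.
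\end{thm}

We deduce Theorem~\ref{thm:A} from an explicit formula for the extended classes on $\Mbar_{g,n+1}$ (Proposition~\ref{prop:star}). These classes are limits, as $\mu\to0$, of graph sums built from oscillatory integrals with phase $W(q)+\mu\log q$. In the limit one critical point runs into the logarithmic singularity. Its divergent contribution is a Stirling series, which Mumford's relation cancels, leaving a single Witten--Kontsevich vertex.

The link between Chiodo's classes and this phase for $W=q^r$ appears in \cite{LPSZ}. To deform $W$ we expand the integrals around $q^r$ and count degrees, as in \cite[Lemma 2.4 and Theorem 4.5]{GKT}. In genus zero, Theorem~\ref{thm:A}(c) is due to Buryak \cite{Bur}; see also \cite{GKT}. At $\eps=0$, parts (a) and (b) reduce to familiar Landau--Ginzburg formulas \cite{DVV,Kri,BCT1}.

Section~\ref{sec:classes} recalls the extended classes and the results on cohomological field theories that we use. Section~\ref{sec:kdv} defines the fractional flows and gives an example. Sections~\ref{sec:osc} and~\ref{sec:limit} compute the classes, and Section~\ref{sec:proof} contains the proofs of the two theorems.

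\section{The state space for extended $r$-spin theory}\label{sec:classes}

Let $V$ have basis $e_1,\dots,e_r$, and let $\mu\in\C^*$. Give $V$ the pairing $\eta$ whose dual basis is
\[
e^a=e_{r-a}\quad(a<r),\qquad e^r=-\frac r\mu\,e_r .
\]
Consider the moduli space of stable $r$-spin curves with $L^{\otimes r}\cong\omega(\sum(1-a_i)p_i)$, and its map $p$ to $\Mbar_{g,n}$. The class $A=(-R^\bullet\pi_*\mathcal L)^\vee$ has rank $D=\frac1r\big((g-1)(r-2)+\sum(a_i-1)\big)$. Set
\[
\Omega^\mu_{g,n}(e_{a_1},\dots,e_{a_n})=r^{1-g}\,p_*\sum_{i\ge0}\Big(-\frac\mu r\Big)^{D-i}c_i(A),\qquad
\Lambda_g=\sum_{i=0}^g\mu^{g-i}\lambda_i .
\]

\begin{thm}[{\cite[\S3.4]{BR}, using \cite{Gue}}]\label{thm:BR}
The classes $\Omega^\mu$ form a cohomological field theory on $(V,\eta)$ with unit $e_1$. The class $\Lambda_g\,\Omega^\mu_{g,n+1}(e^{a_0},e_{a_1},\dots,e_{a_n})$ is a polynomial in $\mu$, and its value at $\mu=0$ is $c_{g,n+1}(e^{a_0};e_{a_1},\dots,e_{a_n})$. For $a_0<r$, this value is zero if some $a_i$ equals $r$, and is $\lambda_g$ times Witten's class with indices $r-a_0,a_1,\dots,a_n$ otherwise.
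\end{thm}

The definition in \cite{BR} is written with Gu\'er\'e's characteristic class, which depends on a parameter $t$. We have kept its part of lowest total degree, with $\mu=r(1-t)$ of degree one; this has the same limit. The class $c_{g,n+1}(e^r;e_{a_1},\dots,e_{a_n})$ has complex degree
\begin{equation}\label{eq:deg}
g+\frac1r\Big((g-1)(r-2)-1+\sum_{i=1}^n(a_i-1)\Big).
\end{equation}

For $\tau\in V$, the shifted theory is $\Omega^{\mu,\tau}_{g,n}=\sum_m\frac1{m!}\pi_{m*}\Omega^\mu_{g,n+m}(\,\cdot\,,\tau,\dots,\tau)$, where $\pi_m$ forgets $m$ points. We define $c^\tau$ in the same way. By Theorem~\ref{thm:BR}, $\Lambda_g\Omega^\mu$ vanishes in degrees above $D+g$. Each insertion raises $D$ by less than one, so these sums are finite, and $c^\tau$ is the limit of $\Lambda_g\Omega^{\mu,\tau}$.

Let $S_\tau(z)=1+O(z^{-1})$ be the solution of $z\,dS=d\tau\ast S$ with $S_0=1$, so that $S_\tau e_1=e_1+\tau/z+\cdots$. The coefficient of $z^{-l-1}e_a$ in $S_\tau e_b$ is the genus zero two-point function of $e^a$ and $e_b\psi^l$ at $\tau$. The ancestor--descendent relation \cite{KM,Giv} states that, in the stable range, descendent correlators at $\tau$ with insertions $t'(\psi)\in V[\psi]$ equal integrals of $\Omega^{\mu,\tau}$ with insertions $[S_\tau(\psi)t'(\psi)]_{\ge0}$. As $\Lambda_g$ is compatible with forgetful maps, the relation also holds for $\Lambda_g\Omega^{\mu}$. It therefore holds for $c$, with $S_\tau$ evaluated at $\mu=0$.

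We next recall Givental's graph sum, in the form of \cite[\S2]{PPZ}. Take a semisimple Frobenius algebra whose idempotents have square norms $\Delta_i^{-1}$, and a symplectic matrix $R(z)$. Let $\rho_i(z)\colon V\to\C[[z]]$ be the coefficient of the $i$-th idempotent in $R^{-1}(z)$. For $T\in z^2\C[[z]]$ put
\[
\Theta(T)=\sum_{m\ge0}\frac1{m!}\pi_{m*}\big(T(\psi_{n+1})\cdots T(\psi_{n+m})\big).
\]
The sum runs over stable graphs $\Gamma$ with vertices coloured by idempotents, with weight $1/|\Aut\Gamma|$. One pushes forward from the stratum of $\Gamma$ the product of the following factors. A vertex of colour $i$ and genus $g$ carries $\Delta_i^{g-1}\Theta(z-z\rho_i(z)e_1)$. A leg with insertion $e$ at such a vertex carries $\rho_i(\psi)e$. An edge joining colours $i$ and $j$ carries $E_{ij}(\psi,\psi')$, where
\begin{equation}\label{eq:edge}
E_{ij}(z,w)=\frac{\delta_{ij}\Delta_i-\sum_{a=1}^r\rho_i(z)e_a\cdot\rho_j(w)e^a}{z+w}.
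\end{equation}
The symplectic condition says that $E_{ij}$ is a power series.

\begin{thm}[Chiodo; Givental, Teleman]\label{thm:GT}
For $\tau$ near $0$, the theory $\Omega^{\mu,\tau}$ is such a graph sum.
\begin{enumerate}[\upshape(a)]
\item At $\tau=0$ the colours are the roots $q_i$ of $q^r=-\mu/r$. We have $\Delta_i=rq_i^{r-2}$ and
\[
\rho_i(z)e_a=q_i^{a-1}\exp\Big(\sum_{m\ge1}\frac{(-1)^{m+1}B_{m+1}(a/r)}{m(m+1)}\Big(\frac{rz}\mu\Big)^m\Big).
\]
\item Let $\mathbf u(\tau)$ be the diagonal matrix of canonical coordinates vanishing at $0$. The matrix $Y_\tau=(\Delta_i^{-1/2}\rho_i(z)e_a)_{i,a}$ satisfies $e^{-\mathbf u/z}Y_\tau=Y_0S_\tau^{-1}$, as a power series in $\tau$.
\end{enumerate}
\end{thm}

Part (a) is Chiodo's formula \cite{Chi}, written as a graph sum as in \cite{LPSZ}. The rest is \cite{Giv,Tel}, as stated in \cite[\S3.2]{Jan}. The differential equation given there says that $Y_\tau^{-1}e^{\mathbf u/z}$ solves the same equation as $S_\tau$, which is (b).

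\section{Fractional flows for the KdV hierarchy}\label{sec:kdv}

In this section $\partial=\partial_y$, and primes on $U$ denote $y$-derivatives. The Gelfand--Dickey polynomials \cite{GD,Dic} are defined by $P_0=1$ and
\[
(2k+1)\,\partial P_{k+1}=\Big(2U\partial+U'+\frac\hbar4\partial^3\Big)P_k,
\]
with no constant term in $P_{k+1}$. The KdV hierarchy is $\partial U/\partial t_k=\partial P_{k+1}$. Since $\partial P_{k+1}/\partial U=P_k$, we can write $P_k=\sum_jh_jU^{k-j}/(k-j)!$, where $h_j\in\Q[\hbar,U',U'',\dots]$. The coefficient of $\hbar^n$ in $h_j$ has $j-n$ factors and $2n$ derivatives in total, so it vanishes for $j>3n$.

\begin{definition}
For a function $f(u)$, set
\[
P[f]=\sum_{j\ge0}h_jf^{(j)}(U)=f(U)+\hbar\Big(\frac{U''}{12}f''(U)+\frac{U'^2}{24}f'''(U)\Big)+O(\hbar^2).
\]
With $f_{a,k}$ as in \eqref{eq:f}, we put $P_{a,k}=P[f_{a,k}]$.
\end{definition}

Thus $P_{r,k}=P_k$ for $k\ge0$. For a constant $u_0$, Taylor's formula gives
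\begin{equation}\label{eq:taylor}
P[f]=\sum_{m\ge0}f^{(m)}(u_0)\,P_m[U-u_0],
\end{equation}
where $P_m[U-u_0]$ is $P_m$ evaluated on $U-u_0$.

Let $\cF(\sigma;\hbar)$ be the generating function of the integrals of $\psi$-classes on $\Mbar_{g,n}$, with times $\sigma_0,\sigma_1,\dots$ and with genus $g$ weighted by $\hbar^g$. Write $\partial_m=\partial/\partial\sigma_m$. The Witten--Kontsevich theorem \cite{Wit,Kon} and the string equation give
\begin{equation}\label{eq:WK}
\partial_0\partial_m\cF=P_{m+1}[\partial_0^2\cF],\qquad
\partial_0^2\cF=\sum_{m\ge0}\sigma_mP_m[\partial_0^2\cF],
\end{equation}
where the space variable is $\sigma_0$.

Let $\cA$ be the ring of power series in $\eps$ and in the times other than $y$, with coefficients in $\Q[v^{\pm1}]$. Let $\mathfrak m$ be the ideal of series without constant term in these variables, and $\cA_+$ the subring with coefficients in $\Q[v]$. Suppose that $U\in\cA_+$ and $U\equiv-v^r$ modulo $\mathfrak m$. We take the root $(-U)^{1/r}\equiv v$, so that $P_{a,k}\in\cA$.

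\begin{definition}
Let $\cA_-$ consist of the sums $\sum_{m\ge1}C_mP[(-u)^{-m/r}]$, where the $C_m\in\cA$ are independent of $v$ and each monomial occurs in finitely many of them. We write $X\mapsto X_+$ for the projection onto $\cA_+$ along $\cA_-$.
\end{definition}

Here $\cA=\cA_+\oplus\cA_-$ by induction on the degree of a monomial, because $P[(-u)^{-m/r}]\equiv v^{-m}$ modulo $\mathfrak m$. This gives a meaning to \eqref{eq:flows}, and solutions are understood to lie in $\cA_+$.

\begin{lem}\label{lem:res}
If $f$ and $g$ are integer powers of $(-u)^{1/r}$, then
\[
\Res\big(P[f]\,\partial P[g]\big)=\Res\big(f(U)\,\partial g(U)\big).
\]
\end{lem}

\begin{proof}
Let $X$ be the coefficient of $\hbar^n$ in $P[f]\,\partial P[g]$, with $n\ge1$. Its variational derivative is bilinear in finitely many $f^{(i)}(U)$ and $g^{(j)}(U)$, with coefficients independent of $f$ and $g$. It vanishes for polynomials $f$ and $g$, since the KdV Hamiltonians commute. Hence it vanishes for all $f$ and $g$.

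An expression with zero variational derivative has degree at most one in its highest derivative $U^{(N)}$. If $N\ge2$, integrate the coefficient of $U^{(N)}$ with respect to $U^{(N-1)}$ and subtract $\partial$ of the result. This lowers $N$. We end with $C(U)\,U'^{\,2n+1}$, which has degree at most one in $U'$ only if $C=0$. So $X\in\partial\cA$, and its residue is zero.
\end{proof}

\begin{ex}
Take $U=-v^r$, so that $U'=v^{r-1}$ and $U''=-\frac{r-1}rv^{r-2}$. Then
\[
\Res P_{1,2}=\hbar\,\frac{r-1}r\Big(-\frac1{12}+\frac1{24}\Big)=\frac{r-1}{24}\,\eps^2 .
\]
This is the integral over $\Mbar_{1,1}$ of $\lambda_1$ times Witten's class, as Theorem~\ref{thm:A}(b) predicts. For $r=2$, the coefficient of $\eps^4$ in $\sum h_jz^j$ is $\frac1{160}z^4-\frac{11}{720}v^2z^5+\frac1{288}v^4z^6$. Therefore
\[
\Res P_{1,4}=\Big(\frac1{160}-\frac{11}{1440}+\frac1{384}\Big)\eps^4=\frac7{5760}\,\eps^4,
\]
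in agreement with $\int_{\Mbar_{2,1}}\lambda_2\psi^2=7/5760$.
\end{ex}

\section{Oscillatory integrals for the logarithmic potential}\label{sec:osc}

Consider
\[
W(q)=q^r+\sum_{j=0}^{r-1}s_jq^j,\qquad \Phi(q)=W(q)+\mu\log q .
\]
At a nondegenerate critical point $q_i$ of $\Phi$, let $\langle\phi\rangle_i=\phi(q_i)+O(z)$ be the formal stationary phase expansion of $\int\phi\,e^{\Phi/z}dq$, divided by $e^{\Phi(q_i)/z}(-2\pi z/\Phi''(q_i))^{1/2}$. It vanishes when $\phi=(z\partial_q+\Phi')h$ with $h$ regular at $q_i$.

Accordingly, we work with expressions $he^{q^r/z}$, where $h\in\C[q,\mu,z^{\pm1}][[s]]$, modulo those of the form $(z\partial_q+\mu/q)(he^{q^r/z})$ with $h|_{q=0}=0$. The relations are
\begin{equation}\label{eq:ibp}
q^{m+r-1}e^{q^r/z}\equiv-\frac{mz+\mu}r\,q^{m-1}e^{q^r/z},\qquad m\ge1 .
\end{equation}
The classes of $q^{a-1}e^{q^r/z}$, for $1\le a\le r$, form a basis of the quotient. We identify them with the $e_a$.

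\begin{lem}\label{lem:M}
There are unique monic polynomials $\phi_a(q)$ of degree $a-1$, with coefficients independent of $z$, such that $\phi_ae^{W/z}\equiv Me_a$ with $M=1+O(z^{-1})$. Define $\tau(s)$ by $Me_1=e_1-\tau(s)/z+\cdots$.
\begin{enumerate}[\upshape(a)]
\item The $\phi_a$ and $\tau(s)$ are polynomial in $s$ and independent of $\mu$, and $s\mapsto\tau(s)$ is an automorphism of $\C^r$.
\item We have $\phi_r=W'/r$. At $\mu=0$, we have $Me_r=e^{W(0)/z}e_r$.
\item Replacing $W(q)$ by $W(q+v)$ adds $-rve_r$ to $\tau$.
\item If $W=(q+v)^r$, then $\phi_a=(q+v)^{a-1}$, and at $\mu=0$
\[
M^{-1}e_a=e_a+\sum_{m\ge1}f_{a,m}(-v^r)\,z^{-m}e_r .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Give $q$ weight $1$, $z$ weight $r$, and $s$ and $\mu$ weight $0$. Then $(W-q^r)/z$ has negative weight, and \eqref{eq:ibp} does not raise weights. So $q^{a-1}e^{W/z}$ reduces to $e_a$ plus multiples of $z^ke_b$ with $rk+b<a$. Only $k\le0$ occurs, and the part with $k=0$ is unitriangular. This gives the $\phi_a$.

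Next give $s_j$ degree $r-j$, $q$ degree $1$, and both $z$ and $\mu$ degree $r$. The construction is homogeneous, $\phi_a$ has degree $a-1<r$, and the component $\tau^a$ has degree $r+1-a\le r$. Since $\tau(0)=0$, neither involves $\mu$. Moreover $\tau^a+s_{a-1}$ is a polynomial in $s_a,\dots,s_{r-1}$. This proves (a).

For the rest we may set $\mu=0$. Then, for every $h$,
\begin{equation}\label{eq:boundary}
z\,\partial_q(he^{q^r/z})\equiv r\,h(0)\,e_r .
\end{equation}
Applying this to $e^{W/z}$ gives (b). It also shows that the $v$-derivative of $\phi(q+v)e^{W(q+v)/z}$ reduces to $\frac rz\phi(v)e^{W(v)/z}e_r$. The case $\phi=1$ gives (c). The case $W=q^r$ gives
\[
(q+v)^{a-1}e^{(q+v)^r/z}\equiv e_a+\frac rz\int_0^vp^{a-1}e^{p^r/z}dp\cdot e_r ,
\]
so $\phi_a=(q+v)^{a-1}$. Invert this matrix, and substitute $u=-p^r$ and $u_0=-v^r$:
\[
M^{-1}e_a=e_a+\frac1z\int_0^{u_0}f_{a,0}(u)\,e^{(u_0-u)/z}du\cdot e_r .
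\]
Repeated integration by parts yields (d).
\end{proof}

\begin{rmk}\label{rmk:flat}
If $s_{r-1}=0$, then $\tau^r=0$. Modulo $\mu$ and $e_r$, the relations \eqref{eq:ibp} are those of the twisted de Rham complex of $q^r$. Hence $-\tau^1,\dots,-\tau^{r-1}$ are the flat coordinates of the universal unfolding in the sense of \cite[\S3]{GKT}. This is the normalization used in Theorem~\ref{thm:A}(c).
\end{rmk}

\begin{prop}\label{prop:mirror}
Suppose that $\mu\ne0$ and that the $r$ critical points of $\Phi$ are nondegenerate. Then $S_{\tau(s)}=M^{-1}$, and $\Omega^{\mu,\tau(s)}$ is the graph sum with
\[
\Delta_i=\Phi''(q_i)/r,\qquad \rho_i(z)e_a=\langle\phi_a\rangle_i .
\]
\end{prop}

\begin{proof}
First let $s$ be near $0$. Let $I_s$ be the matrix with entries $(\Phi''(q_i)/r)^{-1/2}\langle\phi_a\rangle_i$. At $s=0$, the substitution $\xi=-q^r/z$ turns the integral of $q^{a-1}e^{\Phi/z}$ into a multiple of $\Gamma(\frac\mu{rz}+\frac ar)$. Stirling's series for this function is the series in Theorem~\ref{thm:GT}(a). Thus $I_0=Y_0$.

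Let $\mathbf d(s)$ be the diagonal matrix of critical values of $\Phi$, minus their values at $s=0$. Expanding the integrals in $s$ and using Lemma~\ref{lem:M} gives $e^{\mathbf d/z}I_s=I_0M$. As the entries of $\mathbf u$ are local coordinates, there is a unique $\tau$ near $0$ with $\mathbf u(\tau)=-\mathbf d(s)$. By Theorem~\ref{thm:GT}(b),
\[
Y_\tau^{-1}I_s=S_\tau M .
\]
The left side has no negative powers of $z$, and the right side is $1+O(z^{-1})$. Both therefore equal $1$. Applying $S_\tau=M^{-1}$ to $e_1$ shows that $\tau=\tau(s)$, and $Y_\tau=I_s$ gives the stated $\Delta_i$ and $\rho_i$.

The asserted identities, and the divisibility in \eqref{eq:edge}, are identities between algebraic functions of $s$. They extend by analytic continuation to the complement of the discriminant.
\end{proof}

\section{The extended $r$-spin class in all genera}\label{sec:limit}

We now let $\mu$ tend to zero. Assume that $\nu:=W'(0)/r$ is nonzero, and set
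\[
k_a(z)=r\sum_{m\ge0}(-z)^m\Big(\frac d{dW}\Big)^m\frac{\phi_a}{W'}\,\Big|_{q=0},\qquad T(z)=z-\nu z\,k_1(z).
\]
Note that $k_r=1$ and $T(z)=O(z^2)$. Exactly one critical point of $\Phi$ tends to $0$, namely $q_*=-\mu/(r\nu)+O(\mu^2)$. It satisfies
\begin{equation}\label{eq:Delta}
\mu\Delta_*=-r\nu^2+O(\mu).
\end{equation}

\begin{lem}\label{lem:small}
Let $\gamma(x)=\exp\big(\sum_{m\ge1}\frac{B_{2m}}{2m(2m-1)}x^{2m-1}\big)$. Then
\[
\langle\phi_a\rangle_*=\gamma(z/\mu)\,K_a(z,\mu),
\]
where $K_a\in\C[[z,\mu]]$ and $K_a(z,0)=\nu k_a(z)$.
\end{lem}

\begin{proof}
There are $h=\sum h_n(q)\mu^n\in\C[[q,\mu]]$ and $C=\sum C_n\mu^n\in\C[[\mu]]$ with
\[
W=C+qe^h+\mu h .
\]
Indeed, take $C_0=W(0)$ and $qe^{h_0}=W-W(0)$. In order $\mu^n$, the equation prescribes $C_n+qe^{h_0}h_n$ in terms of lower orders, and this determines $C_n$ and $h_n$. In the coordinate $\xi=qe^h$ we have $\Phi=C+\xi+\mu\log\xi$. Formal stationary phase over the field $\C((\mu))$ is invariant under this change of variable.

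For the phase $\xi+\mu\log\xi$, Stirling's series gives $\langle1\rangle=\gamma(z/\mu)$, and integration by parts gives $\langle\xi^m\rangle=-(\mu+mz)\langle\xi^{m-1}\rangle$. Write $\phi_a\,dq=\sum b_m(\mu)\,\xi^md\xi$. We obtain
\[
K_a=\xi'(q_*)\sum_{m\ge0}(-1)^mb_m(\mu)\prod_{j=1}^m(\mu+jz),
\]
which converges in $\C[[z,\mu]]$. At $\mu=0$ we have $\xi=W-W(0)$, and the sum becomes $\nu k_a(z)$.
\end{proof}

Number the markings $0,\dots,n$. A \emph{star} is a stable tree in which every edge meets the vertex carrying the marking $0$. We call that vertex the \emph{centre}.

\begin{prop}\label{prop:star}
Let $\tau=\tau(s)$, with $\nu\ne0$. Then
\[
c^\tau_{g,n+1}(e^r;e_{a_1},\dots,e_{a_n})=-\sum_{b<r}k_b(-\psi_0)\,c^\tau_{g,n+1}(e^b;e_{a_1},\dots,e_{a_n})+\sum_{\Gamma\ \mathrm{a\ star}}\frac{\mathrm{gl}_{\Gamma*}X_\Gamma}{|\Aut\Gamma|},
\]
where $X_\Gamma$ is the product of the following factors.
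\begin{enumerate}[\upshape(i)]
\item The centre, of genus $g_0$ and valence $N+1$, carries $(-r)^{g_0}\nu^{2g_0-1+N}\,\Theta(T)$.
\item A marking $i\ge1$ on the centre carries $k_{a_i}(\psi_i)$.
\item Every other vertex, of genus $g'$ and with set of markings $I$, carries
\[
-\sum_{b<r}\frac{k_b(\psi)-k_b(-\psi')}{\psi+\psi'}\;c^\tau_{g',|I|+1}\big(e^b;(e_{a_i})_{i\in I}\big).
\]
Here $\psi$ and $\psi'$ belong to its edge, with $\psi$ on the side of the centre.
\end{enumerate}
\end{prop}

\begin{proof}
Both sides are regular functions of $s$ where $\nu\ne0$. We may thus assume that $W$ has nondegenerate critical points. Apply Proposition~\ref{prop:mirror} for small $\mu$. We call the $r-1$ colours other than $*$ \emph{ordinary}.

We first remove the Stirling series. Since $\gamma(x)\gamma(-x)=1$, Lemma~\ref{lem:small} factors $R$ into two symplectic matrices, one of them diagonal. The graph sum is a group action \cite[\S2]{PPZ}, so we may apply the diagonal factor first. By Mumford's formula \cite{Mum}, it multiplies the theory of colour $*$ by $\sum_i(-\mu)^{-i}\lambda_i$. From now on we attach this class to the vertices of colour $*$, and use $\rho_*(z)e_a=K_a(z,\mu)$.

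Now multiply by $\Lambda_g$. On the stratum of $\Gamma$, this class restricts to $\mu^{h^1(\Gamma)}$ times the product of the classes $\Lambda$ of the vertices. Mumford's relation reads $\Lambda_{g'}\sum_i(-\mu)^{-i}\lambda_i=\mu^{g'}$. So, apart from $\Theta$, a vertex of genus $g'$ carries
\[
\Delta_j^{g'-1}\Lambda_{g'}\quad\text{for an ordinary colour }j,\qquad
\mu\,(\mu\Delta_*)^{g'-1}\quad\text{for the colour }* .
\]

We next examine the other factors at $\mu=0$. All the series $\rho_i(z)e_a$ are regular there, and hence so are the classes $\Theta$. For an ordinary colour $j$, Lemma~\ref{lem:M}(b) and $\langle\Phi'\rangle_j=0$ give $\rho_j(z)e^r=\langle1/q\rangle_j$, which is regular too. On the other hand,
\begin{equation}\label{eq:pole}
\rho_*(z)e^r=-r\nu/\mu+O(1).
\end{equation}
It follows that $E_{ij}$ is regular if one of its colours is ordinary. The numerator of $E_{**}$ has at most a simple pole, with residue $-r\nu^2+r\nu^2=0$ by \eqref{eq:Delta} and \eqref{eq:pole}. So $E_{**}$ is regular as well.

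Thus each loop and each vertex of colour $*$ contributes a factor $\mu$. The only pole is \eqref{eq:pole}, and it can occur only at the marking $0$. If the insertion there is $e^b$ with $b<r$, we conclude that $c^\tau(e^b;\dots)$ is the sum over trees with ordinary colours, evaluated at $\mu=0$. If the insertion is $e^r$, one further family survives: trees in which the vertex carrying the marking $0$ is the only one of colour $*$.

It remains to collect terms. Let $j$ be ordinary and $\mu=0$. The numerator of $E_{*j}(z,w)$ vanishes at $z=-w$, and $k_r=1$. Hence
\[
\rho_j(w)e^r=-\sum_{b<r}k_b(-w)\,\rho_j(w)e^b,\qquad
E_{*j}(z,w)=-\nu\sum_{b<r}\frac{k_b(z)-k_b(-w)}{z+w}\,\rho_j(w)e^b .
\]
By the first identity, the trees with ordinary colours give the first term of the proposition. By the second, the sum over all subtrees beyond an edge at the vertex of colour $*$ is $\nu$ times the factor (iii). A leg $i\ge1$ at that vertex gives $\nu$ times the factor (ii). Finally, the vertex and the marking $0$ together give $(-r\nu^2)^{g_0-1}(-r\nu)\,\Theta(T)$. Including the $N$ factors of $\nu$ just found, we get (i).
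\end{proof}

\begin{rmk}
For $W=(q+v)^r$, the classes $c^\tau(e^b;\dots)$ with $b<r$ do not depend on $v$, by Theorem~\ref{thm:BR}. The coefficient of $v^0$ in Proposition~\ref{prop:star} then expresses the unshifted extended class through $\lambda_g$ times Witten's class. Together with Theorem~\ref{thm:A}(b), it also computes the invariants with a descendent at the marking $0$.
\end{rmk}

\section{The integrable hierarchy for all $r$}\label{sec:proof}

From now on $\mu=0$ and $U=\partial_yF^r$. By \eqref{eq:deg}, the series $F^r$ and $U$ lie in $\cA_+$, and $F^r$ vanishes when all times do. We begin with the initial value.

\begin{lem}\label{lem:initial}
If $t^a_k=0$ for all $k\ge1$, then $U=-W_{\mathbf t}(v)$.
\end{lem}

\begin{proof}
By \eqref{eq:deg}, the class $c_{g,n+2}(e^r;e_r,e_{a_1},\dots,e_{a_n})$ has top degree only if
\[
\sum_i(r+1-a_i)=r-g(r+2).
\]
This forces $g=0$. So $U$ is the coefficient of $z^{-1}e_r$ in $S_\tau e_r$, where $\tau=\sum t^a_0e_a$. By Proposition~\ref{prop:mirror} and Lemma~\ref{lem:M}(b), it equals $-W(0)$. By Lemma~\ref{lem:M}(c) and Remark~\ref{rmk:flat}, the polynomial corresponding to $\tau$ is $W(q)=W_{\mathbf t}(q+v)$.
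\end{proof}

In particular $U\equiv-v^r$ modulo $\mathfrak m$, and Section~\ref{sec:kdv} applies. For $k\ge0$ put
\[
J^a_k=t^a_k-\delta_{a1}\delta_{k1},\qquad
J^a_{-k-1}=\begin{cases}(-1)^{k+1}\,\partial\Fcl/\partial t^{r-a}_k,&a<r,\\0,&a=r.\end{cases}
\]
For dimension reasons, each monomial in the times and $\eps$ occurs in finitely many $J^a_j$. Only $J^r_0=y$ depends on $y$.

\begin{prop}\label{prop:string}
In $\cA$, with sums over $1\le a\le r$ and $j\in\Z$, we have
\begin{equation}\label{eq:string}
\sum_{a,j}J^a_j\,P_{a,j}=0
\end{equation}
and
\begin{equation}\label{eq:dF}
\frac{\partial F^r}{\partial t^b_l}=\sum_{a,j}\frac{\partial J^a_j}{\partial t^b_l}\,P_{a,j+1}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove both identities after expanding at a point $v_0\ne0$. Take $W=(q+v_0)^r$, so that $\tau=-rv_0e_r$ and $\nu=v_0^{r-1}$, and put $u_0=-v_0^r$. In the coordinate $u=-W$, Lemma~\ref{lem:M}(d) gives $r\phi_a/W'=f_{a,0}(u)$. Hence
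\begin{equation}\label{eq:kS}
k_a(z)=\sum_{m\ge0}f_{a,-m}(u_0)\,z^m,\qquad
S_\tau e_a=e_a+\sum_{m\ge1}f_{a,m}(u_0)\,z^{-m}e_r .
\end{equation}

Write $\sum t^a_ke_az^k=\tau+t'(z)$. We integrate Proposition~\ref{prop:star} with insertions $[S_\tau t']_{\ge0}$, and sum over $g$ and $n$ with weights $\eps^{2g}/n!$. For $b<r$, the class $c^\tau(e^b;\dots)$ is unshifted and vanishes on $e_r$. Its integrals against $\psi_0^i$ therefore sum to $(-1)^{i+1}J^b_{-i-1}$. So the first term of the proposition contributes $\sum_{b<r}\sum_{j<0}J^b_jf_{b,j+1}(u_0)$.

The stars contribute $\nu^{-1}\partial_0\cF(\sigma;\hbar\nu^2)$, where $\sigma(z)=\sum\sigma_mz^m$ is $T(z)$ plus $\nu$ times the sum of everything attached to the centre by (ii) and (iii). Here we use that $T=O(z^2)$. It allows us to treat the points in $\Theta(T)$ as further insertions, and it makes unstable centres contribute zero. We claim that
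\begin{equation}\label{eq:sigma}
\sigma_m=\delta_{m1}+\nu\sum_{a,j}J^a_j\,f_{a,j-m}(u_0).
\end{equation}
By \eqref{eq:kS}, the coefficient of $e_az^j$ in $t'$ enters $\sigma_m$ multiplied by $\nu f_{a,j-m}(u_0)$. It does so through $k_a$ if $j\le m$, and through $S_\tau$ if $j>m$. The terms with $j<0$ come from (iii), since
\[
-\frac{k_b(z)-k_b(-w)}{z+w}=\sum_{m,i\ge0}(-1)^{i+1}f_{b,-i-1-m}(u_0)\,z^mw^i .
\]
For $m\ge1$, the series $T$ supplies $\delta_{m1}-\nu f_{1,1-m}(u_0)$, which accounts for the constant term of $J^1_1$. For $m=0$, the constant terms of $J^1_1$ and $J^r_0$ cancel in \eqref{eq:sigma}, as $f_{1,1}(u_0)=-rv_0$. This proves the claim. Since $\sigma_0$ and $\sigma_1$ vanish at $t'=\eps=0$, the substitution into $\cF$ is well defined.

By the ancestor--descendent relation, $F^r$ differs from the sum just computed by its genus zero terms of degree at most one in $t'$. By \eqref{eq:kS}, the coefficient of $t^b_l$ in these terms is $f_{b,l+1}(u_0)$. Altogether,
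\begin{equation}\label{eq:F}
F^r=\mathrm{const}+\sum_{a,j}J^a_j\,f_{a,j+1}(u_0)+\nu^{-1}\partial_0\cF(\sigma;\hbar\nu^2).
\end{equation}

On functions of $\sigma$ we have $\partial_y=\nu\partial_0$, so $U=u_0+\partial_0^2\cF$. In $P_m$, each power of the dispersion parameter comes with two derivatives. The pair $(\partial_0,\hbar\nu^2)$ may thus be replaced by $(\partial_y,\hbar)$, and \eqref{eq:WK} becomes
\[
\partial_0\partial_m\cF=P_{m+1}[U-u_0],\qquad\sum_m(\sigma_m-\delta_{m1})\,P_m[U-u_0]=0 .
\]
By \eqref{eq:sigma} and \eqref{eq:taylor}, the second identity is \eqref{eq:string}. Differentiating \eqref{eq:F} and using the first, we find
\[
\frac{\partial F^r}{\partial t^b_l}=\sum_{a,j}\frac{\partial J^a_j}{\partial t^b_l}\Big(f_{a,j+1}(u_0)+\sum_{m\ge0}f_{a,j-m}(u_0)\,P_{m+1}[U-u_0]\Big).
\]
This is \eqref{eq:dF}, again by \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
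Part (c) is Lemma~\ref{lem:initial}.

For (a), the terms of \eqref{eq:dF} with $j\ge0$ sum to $P_{b,l+1}$. Those with $j<0$ lie in $\cA_-$, while the left side lies in $\cA_+$. Thus $\partial F^r/\partial t^b_l=(P_{b,l+1})_+$, and applying $\partial_y$ gives \eqref{eq:flows}. The initial value comes from (c). For uniqueness, suppose that two solutions agree up to degree $N$ in the times other than $y$. Then so do the right sides of \eqref{eq:flows}, and the solutions agree up to degree $N+1$. For $b=r$, the series $P_{r,l+1}=P_{l+1}$ already lies in $\cA_+$, and we get the KdV flows.

For (b), fix $a<r$ and $j\in\Z$. Multiply \eqref{eq:string} by $\partial_vP_{r-a,1-j}$ and take residues. After an integration by parts, the term $J^r_0P_{r,0}=-rv$ gives $r\Res P_{r-a,1-j}$. By Lemma~\ref{lem:res}, any other term $J^b_lP_{b,l}$ gives
\[
J^b_l\,\Res\big(f_{b,l}(U)\,f_{r-a,-j}(U)\,\partial_vU\big).
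\]
The product $f_{b,l}f_{r-a,-j}$ is a multiple of a power of $-u$. The residue therefore vanishes unless the exponent is $-1$, that is, unless $(b,l)=(a,j)$. In that case the reflection formula for $\Gamma$ gives $f_{a,j}f_{r-a,-j}=(-1)^{j+1}/u$, and $\Res(\partial_vU/U)=r$. Hence
\[
J^a_j=(-1)^j\Res P_{r-a,1-j}.
\]
Taking $j=-k-1$ and replacing $a$ by $r-a$ proves (b).
\end{proof}

\begin{rmk}
The formulation in \cite{BR} uses the space variable $x=t^1_0$ and the fields $w^a=\partial_xF^a$. To pass to it, put $G=\sum_{a,j}(\partial_xJ^a_j)f_{a,j+1}$. By \eqref{eq:dF},
\[
w^r=P[G]=G(U)+O(\eps^2),\qquad \partial_xU=\partial_yP[G]=G'(U)\,\partial_yU+O(\eps^2).
\]
Since $G'(U)\equiv v^{1-r}$ is invertible, these equations can be solved order by order in $\eps$ for $U$ and its $y$-derivatives. Then \eqref{eq:dF} expresses every flow of $w^r$ through $w^r$, the two-point functions of $\Fcl$, and their $x$-derivatives.
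\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The Dubrovin--Zhang and double ramification hierarchies of an F-cohomological field theory are Miura equivalent \cite{BS,BLS,BSS}, so we consider the second. Linearize a flow at a constant solution. On perturbations proportional to $e^{\xi x}$, it acts by $\xi\,\mathsf A(\eps\xi)$, where $\mathsf A$ is an $r\times r$ matrix of power series. A Miura transformation takes constant solutions to constant solutions and conjugates $\mathsf A$. We count the eigenvalues of $\mathsf A$ that are independent of $\xi$.

The genus $g$ part of the equation for the $a$-th field consists of integrals of $\lambda_g\,c_{g,n+1}(e^a;\dots)$ against $\psi$-classes over double ramification cycles \cite{BR}. For $a<r$, this class vanishes if $g\ge1$, because $\lambda_g^2=0$. It also vanishes if an insertion is $e_r$. So the first $r-1$ fields satisfy a closed system without dispersion. Hence $\mathsf A$ is block triangular, with at least $r-1$ constant eigenvalues, counted with multiplicity.

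The lattice Gelfand--Dickey hierarchy with $r$ fields has Lax operator $\mathfrak L=\mathsf E^r+b_1\mathsf E^{r-1}+\dots+b_r$. Here $\mathsf E=e^{h\partial_x}$, and $h$ is a nonzero multiple of $\eps$. Its first flow is
\[
h\,\partial_t\mathfrak L=[\mathsf E+\beta,\mathfrak L],\qquad(1+\mathsf E+\dots+\mathsf E^{r-1})\beta=b_1 .
\]
With $Q=e^{h\xi}$ and $\delta b_{r+1}=0$, the linearization is
\[
h\,\partial_t\,\delta b_i=(Q-1)\Big(\delta b_{i+1}-b_i\,\frac{Q^{r-i}-1}{Q^r-1}\,\delta b_1\Big).
\]
The eigenvalues of $\mathsf A$ are thus $(Q-1)X/(h\xi)$, where $X$ runs over the roots of
\[
X^r+\sum_{i=1}^{r-1}b_i\,\frac{Q^{r-i}-1}{Q^r-1}\,X^{r-i}.
\]
We may choose the constant solution so that $b_{r-1}\ne0$. Then $X=0$ is a simple root. The other roots are nonzero and algebraic over $\C(Q)$, while $h\xi$ is transcendental over $\C(Q)$. So exactly one eigenvalue is constant, which contradicts $r-1\ge2$.
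\end{proof}

\begin{thebibliography}{LPSZ}

\bibitem[BLS]{BLS} X.~Blot, D.~Lewa\'nski and S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem[BSS]{BSS} X.~Blot, A.~Sauvaget and S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, arXiv:2406.16632.

\bibitem[BRR]{BRR} G.~Borot, S.~Ragni and P.~Rossi, \emph{Reconstruction of F-cohomological field theories on moduli of compact type}, arXiv:2604.07270.

\bibitem[Bur]{Bur} A.~Buryak, \emph{Extended $r$-spin theory and the mirror symmetry for the $A_{r-1}$-singularity}, arXiv:1802.07075.

\bibitem[BCT1]{BCT1} A.~Buryak, E.~Clader and R.~J.~Tessler, \emph{Closed extended $r$-spin theory and the Gelfand--Dickey wave function}, arXiv:1710.04829.

\bibitem[BCT2]{BCT2} A.~Buryak, E.~Clader and R.~J.~Tessler, \emph{Open $r$-spin theory II: The analogue of Witten's conjecture for $r$-spin disks}, arXiv:1809.02536.

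\bibitem[BR]{BR} A.~Buryak and P.~Rossi, \emph{Extended $r$-spin theory in all genera and the discrete KdV hierarchy}, Adv. Math. \textbf{386} (2021), 107794.

\bibitem[BS]{BS} A.~Buryak and S.~Shadrin, \emph{Tautological relations and integrable systems}, arXiv:2210.07552.

\bibitem[Chi]{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem[Dic]{Dic} L.~A.~Dickey, \emph{Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

\bibitem[DVV]{DVV} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, \emph{Topological strings in $d<1$}, Nuclear Phys. B \textbf{352} (1991).

\bibitem[Fre]{Fre} E.~Frenkel, \emph{Deformations of the KdV hierarchy and related soliton equations}, Int. Math. Res. Not. (1996), no.~2.

\bibitem[GD]{GD} I.~M.~Gelfand and L.~A.~Dickey, \emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}, Russian Math. Surveys \textbf{30} (1975).

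\bibitem[Giv]{Giv} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem[GKT]{GKT} M.~Gross, T.~L.~Kelly and R.~J.~Tessler, \emph{Mirror symmetry for open $r$-spin invariants}, arXiv preprint, 2022.

\bibitem[Gu\'e]{Gue} J.~Gu\'er\'e, \emph{Hodge integrals in FJRW theory}, Michigan Math. J. \textbf{66} (2017).

\bibitem[Jan]{Jan} F.~Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, arXiv:1505.03419.

\bibitem[JKV]{JKV} T.~J.~Jarvis, T.~Kimura and A.~Vaintrob, \emph{Gravitational descendants and the moduli space of higher spin curves}, Contemp. Math. \textbf{276}, Amer. Math. Soc., 2001.

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

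\bibitem[Kri]{Kri} I.~Krichever, \emph{The dispersionless Lax equations and topological minimal models}, Comm. Math. Phys. \textbf{143} (1992).

\bibitem[LPSZ]{LPSZ} D.~Lewa\'nski, A.~Popolitov, S.~Shadrin and D.~Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. \textbf{107} (2017).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem[PPZ]{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Tak]{Tak} K.~Takasaki, \emph{Extended lattice Gelfand--Dickey hierarchy}, arXiv:2203.06621.

\bibitem[Tel]{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem[Wit]{Wit} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991).

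\end{thebibliography}

\end{document}
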